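# Derived Hecke algebras: factorization homology and loop spaces of Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Honda, Krutowski, Tian and Yuan identified the wrapped higher-dimensional Heegaard Floer algebra of $\kappa$ cotangent fibres of a closed $n$-manifold with a Morse-theoretic algebra, after completion in a parameter $\hbar$. We show that for every closed oriented surface this algebra is given by the factorization homology of the Hecke category. For $S^2$ this answers a question of theirs. We then compute the rational cohomology ring for $S^2$ in all degrees. After inverting $\hbar$, the algebra is acyclic unless $\kappa=m^2$, and in that case it is a matrix algebra over the chains on the based loop space of the Grassmannian $\mathrm{Gr}(m,2m)$. For $n>2$ we remove the completion. We also compute the cohomology for even-dimensional spheres, for all non-square $\kappa$ and for a range of squares.

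## 1. Introduction

Let $M$ be a closed oriented manifold of dimension $n\ge2$. Write $CW_\kappa(M)$ for the wrapped higher-dimensional Heegaard Floer $A_\infty$-algebra of $\kappa\geq 1$ fibres of $T^*M$, and $HW_\kappa(M)$ for its cohomology. Write $CM_\kappa(M)$ for the based multiloop algebra of [HKTY]. Gradings are cohomological, and $|\hbar|=2-n$. Put
$$\Lambda=\mathbb Z[[\hbar]],\qquad O=\mathbb Q[[\hbar]],\qquad K=\mathbb Q((\hbar)).$$
For $n=2$ both algebras are taken to be $\hbar$-adically complete over $\Lambda$. For $n>2$ the ground ring is $\mathbb Q[\hbar]$.

### 1.1. Known results

For $\kappa=1$ the Floer algebra is that of chains on the based loop space $\Omega M$ [AS, Ab]. For general $\kappa$ the following is known.

**(K1)** [HKTY, Theorem 1.3]. There is an $A_\infty$-morphism $\mathcal F:CW_\kappa(M)\to CM_\kappa(M)$. It is an equivalence if $n=2$. If $n>2$, it induces an equivalence of the degreewise $\hbar$-adic completions.

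**(K2)** [HTY], [HKTY, Corollary 1.5]. For a surface $\Sigma$ of positive genus, $CW_\kappa(\Sigma)$ is equivalent to the completed braid skein algebra of [MS]. The braid skein algebra is the group ring of the surface braid group modulo the relation $\sigma-\sigma^{-1}=\hbar$ for half twists $\sigma$.

**(K3)** [HKTY, Theorem 1.7]. The algebra $CM_\kappa(S^2)$ is equivalent to the following dga $H_\kappa$ over $\Lambda$. It is generated by the finite Hecke algebra, with $T_i^2=1+\hbar T_i$, and by an element $x$ of degree $-1$. The relations are
$$xT_j=T_jx\quad(j\ge2),\qquad T_1^{-1}xT_1^{-1}x+xT_1^{-1}xT_1=0. \tag{1}$$
The differential is $dT_i=0$, $dx=T_1\cdots T_{\kappa-1}^2\cdots T_1-1$.

The paper [HKTY] determines $H^0(H_\kappa)$ and the specialization $\hbar=0$. Its Question 1.10 asks how $H_\kappa$ is related to a derived HOMFLYPT skein algebra of $S^2$, and suggests factorization homology, as in [BBJ].

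The sequel [HKTY2] extends (K2) to global quotient orbifolds $[X/G]$. It computes degree zero when $\pi_2(X)\otimes\mathbb Q=0$, and calls for a computable derived theory. Bai [Ba] develops derived skein theory for ribbon categories, with computations for quantum groups. Shende and Zhou [SZ] prove gluing for symmetric powers of surfaces, and state the higher-dimensional Heegaard Floer analogue as an expectation. I know of no earlier answer to Question 1.10, and no earlier computation of the higher cohomology for a sphere with $\kappa\ge2$.

### 1.2. New results

Let $\mathcal D(\Sigma)$ be the factorization homology of the Hecke category over $\Sigma$, taken in dg categories (see §5). Let $\mathrm{DSk}_\kappa(\Sigma)$ be the derived $\hbar$-adic completion of the endomorphism dga of $\kappa$ points in $\mathcal D(\Sigma)$.

**Theorem A.**

1. *If $n>2$, then $\mathcal F$ is an equivalence without completion.*
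2. *For every closed connected oriented surface $\Sigma$, there are equivalences over $\mathbb Z[[\hbar]]$*
$$CW_\kappa(\Sigma)\simeq CM_\kappa(\Sigma)\simeq \mathrm{DSk}_\kappa(\Sigma).$$
*In particular, $H_\kappa\simeq\mathrm{DSk}_\kappa(S^2)$.*

Part 1 is an elementary observation about gradings. The substance of part 2 is the case of the sphere.

To state the computations, put
$$W_\kappa=\mathbb Q\langle x_1,\dots,x_\kappa\rangle/(x_ix_j+x_jx_i:i\ne j)\rtimes S_\kappa .$$
Grade it by *weight*, with $x_i$ of weight one. Let $\delta$ be the odd derivation with $\delta(S_\kappa)=0$ and $\delta x_i=\sum_{j\ne i}(ij)$. Put $Z_\kappa=\ker\delta$.

If $\kappa=m^2$, let $f$ be the number of standard tableaux of the $m\times m$ square, and put
$$U_\kappa=\mathrm{Mat}_f\big(H_*(\Omega\,\mathrm{Gr}(m,2m);\mathbb Q)\big).$$
Here $\mathrm{Gr}(m,2m)$ is the Grassmannian of $m$-planes in $\mathbb C^{2m}$, and weight means homological degree. If $\kappa$ is not a square, put $U_\kappa=0$. When discussing $S^n$, we place weight $w$ in degree $-(n-1)w$.

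**Theorem B.**

1. *The algebra $CW_\kappa(S^2)\otimes_\Lambda K$ is acyclic unless $\kappa$ is a square. For $\kappa=m^2$,*
$$CW_\kappa(S^2)\otimes_\Lambda K\simeq \mathrm{Mat}_f\big(C_{-*}(\Omega\,\mathrm{Gr}(m,2m);K)\big).$$
2. *For every $\kappa$ we have $H(W_\kappa,\delta)\cong U_\kappa$. As graded $O$-algebras,*
$$HW_\kappa(S^2)\otimes_\Lambda O\cong Z_\kappa\times_{U_\kappa}(U_\kappa\otimes O),$$
*where $\hbar$ acts on $Z_\kappa$ by zero.*
3. *In particular, $HW^{-w}_\kappa(S^2)\otimes O\cong O^{p_w}\oplus(O/\hbar)^{b_w}$. The series $p(t)=\sum p_wt^w$ is zero if $\kappa$ is not a square. For $\kappa=m^2$ it is*
$$p(t)=f^2\prod_{i=1}^m\frac{1+t^{2i-1}}{1-t^{2m+2i-2}}.$$
*In both cases,*
$$\sum_w b_wt^w=\frac{\kappa!\,(1-t)^{-\kappa}-p(t)}{1+t}.$$

**Theorem C.** *Let $n\ge4$ be even.*

1. *If $\kappa$ is not a square, then $HW_\kappa(S^n)\cong Z_\kappa$ as graded rings, and $\hbar$ acts by zero.*
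2. *If $\kappa=m^2$ and $n\ge4m$, then $HW_\kappa(S^n)\cong U_\kappa[\hbar]\oplus\operatorname{im}\delta$ as graded $\mathbb Q[\hbar]$-modules, where $\hbar$ kills the second summand.*
3. *If $n>2\kappa$, then $CW_\kappa(S^n)$ is equivalent to the dga $(W_\kappa[\hbar],\hbar\delta)$.*

**Inputs and scope.** The results (K1)–(K3) and the construction of $CM_\kappa$ are quoted, not reproved. The two central results, Theorems 4.1 and 5.2, concern $H_\kappa$ itself and use no Floer or Morse theory. Our skein category is the braid version, without cups and caps, which is the version that appears in (K2). I do not settle the case $\kappa=m^2$ with $4\le n<4m$, or the case of odd spheres.

The main tool is an explicit resolution of $H_\kappa$, built from relative norms in §§2–3.

## 2. A braided product

In §§2–3 the ground ring is $\Lambda$ or $O$.

Let $F_k$ be the finite Hecke algebra, with basis $T_w$, $w\in S_k$. The affine Hecke algebra $A_k$ is generated by $F_k$ and commuting units $Y_1,\dots,Y_k$, subject to
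$$Y_i=T_iY_{i+1}T_i,\qquad T_iY_j=Y_jT_i\quad(j\ne i,i+1).$$
It has the Bernstein basis $Y_1^{r_1}\cdots Y_k^{r_k}T_w$.

We identify $F_k$ with $A_k/(Y_k-1)$. In this quotient $Y_i=T_i\cdots T_{k-1}^2\cdots T_i$, so the differential of $H_\kappa$ is $dx=Y_1-1$. Symmetrically, $A_k/(Y_1-1)\cong F_k$. We write $u\otimes v$ for juxtaposition, and we regard $F_a\subset F_k$ as acting on the first $a$ strands.

### 2.1. Relative norms

The form $\tau(T_w)=\delta_{w,1}$ is a trace on $F_k$, and $\tau(T_vT_w)=\delta_{vw,1}$ [GP]. For a composition $\alpha$ of $k$, let $F_\alpha$ be the parabolic subalgebra. If an element $u$ of an $F_k$-bimodule commutes with $F_\alpha$, put
$$N_\alpha(u)=\sum_vT_v\,u\,T_{v^{-1}},$$
where $v$ runs over the shortest representatives of $S_k/S_\alpha$. These norms are classical; see [Jo, WW].

**Lemma 2.1.**

(a) *$N_\alpha(u)$ commutes with $F_k$.*

(b) *If $\gamma\in F_k^\times$ and $\gamma F_\alpha\gamma^{-1}=F_{\alpha'}$, then $N_{\alpha'}(\gamma u\gamma^{-1})=N_\alpha(u)$.*

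(c) *Norms are transitive along chains of parabolic subalgebras.*

(d) *Suppose $u\in F_\alpha$ is central and $h\mapsto\tau(uh)$ is the character of an $F_\alpha$-module. Then $h\mapsto\tau(N_\alpha(u)h)$ is the character of the induced module.*

*Proof.* Let $\pi:F_k\to F_\alpha$ be the $\tau$-orthogonal projection. It is an $F_\alpha$-bimodule map. The $T_v$ form a basis of $F_k$ as a right $F_\alpha$-module, and $\pi(T_{v^{-1}}T_{v'})=\delta_{v,v'}$. Hence
$$F_k\otimes_{F_\alpha}F_k\to\operatorname{End}_{F_\alpha}(F_k),\qquad g\otimes g'\mapsto\big(h\mapsto g\,\pi(g'h)\big),$$
is an isomorphism of $F_k$-bimodules. It sends $C_\alpha=\sum T_v\otimes T_{v^{-1}}$ to the identity, so $C_\alpha$ commutes with $F_k$. Since $N_\alpha(u)$ is the image of $C_\alpha$ under $g\otimes g'\mapsto gug'$, this proves (a).

Conjugation by $\gamma$ preserves $\tau$. It therefore intertwines the two projections and takes $C_\alpha$ to $C_{\alpha'}$. Thus $N_{\alpha'}(\gamma u\gamma^{-1})=\gamma N_\alpha(u)\gamma^{-1}$, and (b) follows from (a).

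Part (c) is the length-additive factorization of shortest coset representatives.

For (d), we have $\tau(N_\alpha(u)h)=\sum_v\tau\big(u\,\pi(T_{v^{-1}}hT_v)\big)$. The elements $\pi(T_{v^{-1}}hT_v)$ are the diagonal entries of $h$ in the basis $T_v$. ∎

### 2.2. The product

Let $D$ be $F_\kappa$ or $A_\kappa$. For $1\le k\le\kappa$, let $D_{(k)}\subset D$ be $F_k\otimes F_{\kappa-k}$ or $F_k\otimes A_{\kappa-k}$, respectively. In both cases $D_{(k)}$ contains $Y_j$ for $j>k$, and $D$ is a free right $D_{(k)}$-module. In the affine case a basis is given by the elements $T_vY_1^{r_1}\cdots Y_k^{r_k}$.

For an algebra $B$ with a homomorphism $D\to B$, let $B^{(k)}$ be the centralizer of $D_{(k)}$ in $B$. Note that $1$ and $Y_1$ lie in $B^{(1)}$.

Let $\beta_{a,b}\in F_{a+b}$ be the braid that exchanges two cables using only negative crossings $T_i^{-1}$, with the convention
$$(u\otimes v)\,\beta_{a,b}=\beta_{a,b}\,(v\otimes u)\qquad(u\in F_a,\ v\in F_b).\tag{2}$$
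For example, $\beta_{1,b}=T_1^{-1}\cdots T_b^{-1}$ and $\beta_{b,1}=T_b^{-1}\cdots T_1^{-1}$.

For $g\in B^{(a)}$ and $h\in B^{(b)}$ with $a+b\le\kappa$, define
$$g*h=N_{a,b}\big(g\,\beta_{a,b}\,h\,\beta_{b,a}\big).$$
By (2), the argument of $N_{a,b}$ commutes with $F_a\otimes F_b$. It also commutes with the second tensor factor of $D_{(a+b)}$. Hence $g*h$ is defined and lies in $B^{(a+b)}$.

**Lemma 2.2.** *The product $*$ is associative. The elements $1,Y_1\in B^{(1)}$ satisfy $1*h=h*1$ and $Y_1*h=h*Y_1$.*

*Proof.* Let $g_1,g_2,g_3$ lie in $B^{(a)},B^{(b)},B^{(c)}$. Work with three cables, initially of sizes $a,b,c$. Write $\mathsf s$ for the negative crossing of the first two cables and $\mathsf t$ for that of the last two. The cable sizes are updated as a word is read from left to right.

By (2), the basis elements in each inner norm can be moved to the two ends of the word. Lemma 2.1(c) then gives
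$$(g_1*g_2)*g_3=N_{a,b,c}(g_1\,\mathsf s\,g_2\,\mathsf{sts}\,g_3\,\mathsf{st}),$$
$$g_1*(g_2*g_3)=N_{a,b,c}(g_1\,\mathsf{st}\,g_2\,\mathsf s\,g_3\,\mathsf{sts}).$$
Wherever $g_i$ occurs, its own cable is in first position. An adjacent $\mathsf t$ therefore commutes with it. Using this and $\mathsf{sts}=\mathsf{tst}$, we get
$$g_1\mathsf{st}\,g_2\mathsf s\,g_3\mathsf{sts}
=g_1\mathsf s\,g_2\mathsf{ts}\,g_3\mathsf{tst}
=g_1\mathsf s\,g_2\mathsf{tst}\,g_3\mathsf{st}
=g_1\mathsf s\,g_2\mathsf{sts}\,g_3\mathsf{st}.$$
This proves associativity.

Now let $h\in B^{(b)}$. Conjugation by either $\beta_{1,b}$ or $\beta_{b,1}^{-1}$ takes $F_{b,1}$ to $F_{1,b}$. By Lemma 2.1(b),
$$1*h=N_{1,b}(\beta_{1,b}h\beta_{b,1})=N_{b,1}(h\beta_{b,1}\beta_{1,b})=h*1.$$
We also have $\beta_{b,1}Y_1\beta_{1,b}=Y_{b+1}$, and this element commutes with $h$. Hence
$$Y_1*h=N_{1,b}(\beta_{b,1}^{-1}Y_{b+1}h\beta_{b,1})=N_{b,1}(hY_{b+1})=h*Y_1.\qquad∎$$

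## 3. A resolution of $H_\kappa$

Let $P(D)$ be generated over $D$ by elements $z_1,\dots,z_\kappa$, subject only to the relations that $z_k$ commutes with $D_{(k)}$. Give $z_k$ degree $1-2k$ and weight $k$. Thus
$$P(D)=T_D(V),\qquad V=\bigoplus_{k=1}^\kappa D\otimes_{D_{(k)}}D .$$
Since $V$ is free as a right $D$-module, $P(D)$ is free over the ground ring.

Let $\omega=Y_1-c$ for a scalar $c$. When $D=F_\kappa$ and $c\equiv1\pmod\hbar$, we also allow $\omega=(Y_1-c)/\hbar$. This element lies in $F_\kappa$, because the recursion $Y_i-1=\hbar T_i+T_i(Y_{i+1}-1)T_i$ gives
$$Y_1-1\equiv\hbar\sum_{j\ge2}(1j)\pmod{\hbar^2}.\tag{3}$$

Define derivations $\partial$ and $\delta_\omega$ of degree one, vanishing on $D$, by
$$\partial z_k=\sum_{\substack{a+b=k\\a,b\ge1}}z_a*z_b,\qquad \delta_\omega z_1=\omega,\qquad\delta_\omega z_k=0\quad(k\ge2).$$
They are well defined because their values on $z_k$ commute with $D_{(k)}$. They satisfy the graded Leibniz rule for $*$.

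Clearly $\delta_\omega^2=0$. Since all the $z_k$ are odd, Lemma 2.2 gives
$$\partial^2z_k=\sum_{a+b+c=k}\big((z_a*z_b)*z_c-z_a*(z_b*z_c)\big)=0$$
and, for $k\ge2$,
$$(\partial\delta_\omega+\delta_\omega\partial)z_k=\omega*z_{k-1}-z_{k-1}*\omega=0.$$
For $\omega=(Y_1-c)/\hbar$, the last step uses that $P(D)$ has no $\hbar$-torsion. Hence $\partial+\delta_\omega$ is a differential.

The derivation $\partial$ preserves weight, while $\delta_\omega$ lowers it by one. The weight filtration is finite in each degree. We will use the following consequence.

**(W)** A weight-preserving chain map that is a quasi-isomorphism for the weight-preserving parts of the differentials is a quasi-isomorphism for the total differentials.

Put $\Gamma=\mathbb Z$ if $D=F_\kappa$, and $\Gamma=\mathbb Z[Y^{\pm1}]$ if $D=A_\kappa$. Let $\Gamma\langle x\rangle$ be obtained by freely adjoining a noncommuting variable of degree $-1$. Tensor products of graded algebras carry Koszul signs.

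**Lemma 3.1.** *Over $\Lambda$, the map*
$$(P(D)/\hbar,\partial)\to\big(\Gamma\langle x\rangle^{\otimes\kappa}\rtimes S_\kappa,\,0\big)$$
*that sends $z_1$ to $x\otimes1\otimes\cdots\otimes1$ and kills the other $z_k$ is a quasi-isomorphism.*

*Proof.* We have $D/\hbar=\Gamma^{\otimes\kappa}\rtimes S_\kappa$. For $I=w\{1,\dots,k\}$ put $z_I=wz_kw^{-1}$. Then $P(D)/\hbar=Q_\Gamma\rtimes S_\kappa$. Here $Q_\Gamma$ is generated by $\Gamma^{\otimes\kappa}$ and the $z_I$, with $z_I$ commuting with the $j$-th copy of $\Gamma$ for $j\notin I$. The differential is
$$\partial z_I=\sum z_Jz_{J'},$$
summed over ordered decompositions $I=J\sqcup J'$ into nonempty sets.

Thus $Q_{\mathbb Z}$ is the cobar complex computing $\operatorname{Ext}(\mathbb Z,\mathbb Z)$ over $(\mathbb Z[u]/u^2)^{\otimes\kappa}$, where $|u|=2$. By the Künneth theorem its cohomology is $\mathbb Z\langle x\rangle^{\otimes\kappa}$, generated by the classes of the $z_{\{i\}}$. This proves the lemma for $\Gamma=\mathbb Z$.

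In general, give a word $z_{I_1}\cdots z_{I_r}$ the multiweight $(m_1,\dots,m_\kappa)$, where $m_j$ is the number of sets $I_p$ containing $j$. The coefficients from the $j$-th copy of $\Gamma$ occupy $m_j+1$ independent positions in the word. So the part of $Q_\Gamma$ of this multiweight is the corresponding part of $Q_{\mathbb Z}$ tensored with the free abelian group $\bigotimes_j\Gamma^{\otimes(m_j+1)}$. The differential acts on the first factor only. The target has the same description, so the general case follows. ∎

**Proposition 3.2.** *The algebra $H_\kappa$ is free of finite rank in each degree. The formula $\delta_\omega x=\omega$ defines a differential on it. The map*
$$(P(F_\kappa),\partial+\delta_\omega)\to(H_\kappa,\delta_\omega),\qquad z_1\mapsto x,\quad z_k\mapsto0\ \ (k\ge2),$$
*is a quasi-isomorphism.*

*Proof.* Put $y=z_1T_1^{-1}z_1$. Since $T_1-T_1^{-1}=\hbar$,
$$\partial z_2=z_1*z_1=yT_1^{-1}+T_1y=T_1^{-1}y+yT_1.$$
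This is the quadratic relation in (1). Hence $H_\kappa$ is the quotient of $P(F_\kappa)$ by $\partial z_2$ and the $z_k$ with $k\ge2$. That ideal is stable under $\partial$ and $\delta_\omega$, so the map is a map of dgas.

The weight $w$ part of $(P(F_\kappa),\partial)$ is a bounded complex of finite free modules in degrees $\le-w$. Its cohomology in degree $-w$ is the degree $-w$ part of $H_\kappa$. By Lemma 3.1, its reduction modulo $\hbar$ has cohomology only in degree $-w$, and that cohomology is free.

The long exact sequence for multiplication by $\hbar$ and Nakayama's lemma show that the cohomology vanishes in degrees $<-w$. The same sequence shows that the top cohomology has no $\hbar$-torsion. Its reduction is free, so it is free. Now apply (W). ∎

## 4. Grassmannians

In this section the ground ring is $O$. Define $q\in1+\hbar O$ by $q-q^{-1}=\hbar$. For $\ell\in\mathbb Z$ put
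$$\omega_\ell=(Y_1-q^{2\ell})/\hbar .$$
Floer theory corresponds to $\ell=0$. The other values correspond to the variants $H_\kappa(c)$ of [HKTY, §4.1], with $c=q^{2\ell}$.

**Theorem 4.1.** *The dga $(H_\kappa\otimes O,\delta_{\omega_\ell})$ is acyclic unless $\kappa=m(m+\ell)$ for some $m\geq 1$. In that case it is quasi-isomorphic to*
$$\mathrm{Mat}_f\big(C_{-*}(\Omega\,\mathrm{Gr}(m,2m+\ell);O)\big),$$
*where $f$ is the number of standard tableaux of the $m\times(m+\ell)$ rectangle.*

We use three standard facts [GP, Fu].

* Lifting idempotents from $\mathbb Q[S_k]$ gives $F_k=\prod_{\mu\vdash k}\operatorname{End}_O(S^\mu)$. Modules that are finite and free over $O$ are projective and are determined by their reductions. So induction and restriction are governed by the Littlewood–Richardson coefficients $c_{\mu\nu}^\rho$.
* The full twist $\Delta_k^2$ acts on $S^\mu$ by $\theta_\mu=q^{2\sum c(\square)}$. The sum runs over the boxes of $\mu$, and the content $c(\square)$ is the column index minus the row index.
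* Let $\lambda$ be the $m\times(m+\ell)$ rectangle. Then $c^\lambda_{\mu\nu}=1$ if $\mu\subset\lambda$ and $\nu$ is the rotated complement $\mu^\vee$, and $c^\lambda_{\mu\nu}=0$ otherwise. The ring $H^*(\mathrm{Gr}(m,2m+\ell))$ has a basis of Schubert classes indexed by $\mu\subset\lambda$, of degree $2|\mu|$, with structure constants $c^\rho_{\mu\nu}$.

*Proof of Theorem 4.1.* Write $F=F_\kappa$. By Proposition 3.2 we may work with $P=P(F)=T_F(V)$ and $d=\partial+\delta_{\omega_\ell}$.

**Step 1: at most one block survives.** The image of $d:P^{-1}\to P^0=F$ is the two-sided ideal generated by $\omega_\ell$.

We have $Y_1=\Delta_\kappa^2(1\otimes\Delta_{\kappa-1}^2)^{-1}$. The restriction of $S^\lambda$ to $1\otimes F_{\kappa-1}$ has one summand for each removable box of $\lambda$. On the summand of a box of content $c$, the element $\omega_\ell$ acts by
$$(q^{2c}-q^{2\ell})/\hbar\equiv c-\ell\pmod\hbar .$$
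This scalar is zero if $c=\ell$, and is a unit otherwise.

So the ideal contains the whole block $\operatorname{End}(S^\lambda)$ unless every removable box of $\lambda$ has content $\ell$. Distinct removable boxes have distinct contents. The exception therefore occurs only when $\lambda$ is an $m\times(m+\ell)$ rectangle, and then $\omega_\ell$ acts on $S^\lambda$ by zero. There is at most one such $\lambda\vdash\kappa$. (Rectangles arise for the same reason in [EM].)

Let $e\in F$ be the central idempotent of this rectangle, or $e=0$ if there is none. Put $\epsilon=1-e$. We have shown that $\epsilon=dh$ for some $h$, which we may take in $\epsilon P$.

**Step 2: the dg ideal $I=P\epsilon P$ is acyclic.** This is the familiar deletion of vertices from a dg path algebra. First, $\epsilon P$ is acyclic, because a cycle $p\in\epsilon P$ equals $d(hp)$.

Insert $1=e+\epsilon$ at both ends of each tensor power of $V$ and between its factors. Then $I$ is the sum of the summands in which $\epsilon$ occurs. Cutting at the first occurrence gives
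$$I=G\otimes_{\epsilon F}\epsilon P,\qquad G=\epsilon F\ \oplus\ \big(T_{eF}(eVe)\otimes_{eF}eV\epsilon\big).$$
Let $I_j=\bigoplus_{i\le j}G^{-i}\otimes\epsilon P$. This is a right ideal.

If $g\in G^{-j}$, then $dg$ lies in $I$ and has degree $1-j$. Since $P$ is nonpositively graded, $dg\in I_{j-1}$. So the $I_j$ are subcomplexes, and
$$I_j/I_{j-1}=G^{-j}\otimes_{\epsilon F}\epsilon P$$
with differential $\pm1\otimes d$. The module $G^{-j}$ is finite and free over $O$, hence projective over $\epsilon F$. Each quotient is therefore acyclic, and so is $I$.

If $e=0$, the proof is complete. Assume from now on that the rectangle $\lambda$ exists. It remains to identify $P/I$.

**Step 3: the product $*$ is Schubert calculus.** The trace $\tau$ is nondegenerate on $F_k$. So $\tau=\sum_\mu u_\mu\chi_\mu$, where the $\chi_\mu$ are the irreducible characters and the $u_\mu$ are units. Let $e_\mu$ be the central idempotents, and put $\zeta_\mu=u_\mu^{-1}e_\mu$. Then $\tau(\zeta_\mu h)=\chi_\mu(h)$.

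For $|\mu|=a$ and $|\nu|=b$, Lemma 2.1(d) gives
$$N_{a,b}(\zeta_\mu\otimes\zeta_\nu)=\sum_\rho c^\rho_{\mu\nu}\zeta_\rho .$$
This is the product on centres studied in [WW]. Our product differs from it by the double braiding
$$\beta_{a,b}\beta_{b,a}=(\Delta_a^2\otimes\Delta_b^2)\,\Delta_{a+b}^{-2}.$$
To absorb that factor, put $\sigma_\mu=\theta_\mu^{-1}\zeta_\mu\in F^{(|\mu|)}$. By (2),
$$\sigma_\mu*\sigma_\nu=N_{a,b}\big((\sigma_\mu\otimes\sigma_\nu)\beta_{a,b}\beta_{b,a}\big)=\Delta_{a+b}^{-2}N_{a,b}(\zeta_\mu\otimes\zeta_\nu)=\sum_\rho c^\rho_{\mu\nu}\sigma_\rho.\tag{4}$$

**Step 4: the quotient.** Put $E=eF=\mathrm{Mat}_f(O)$. As an $F_k\otimes F_{\kappa-k}$-module,
$$S^\lambda=\bigoplus_{\mu\subset\lambda,\ |\mu|=k}S^\mu\otimes S^{\mu^\vee}.$$
The image of $F_k\otimes F_{\kappa-k}$ in $E$ is the corresponding algebra of block diagonal matrices. Its centralizer has as a basis the images of the $\sigma_\mu$ with $\mu\subset\lambda$ and $|\mu|=k$. The other $\sigma_\mu$ map to zero in $E$.

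The algebra $P/I$ is the universal algebra under $E$ with elements $z_k$ commuting with $F_k\otimes F_{\kappa-k}$. Every algebra under $E$ has the form $E\otimes B'$. In it, such an element has a unique expression
$$z_k=\sum_{\mu\subset\lambda,\ |\mu|=k}\sigma_\mu\otimes\xi_\mu,$$
and the $\xi_\mu\in B'$ are arbitrary. Therefore
$$P/I=E\otimes O\langle\xi_\mu:\emptyset\ne\mu\subset\lambda\rangle,\qquad|\xi_\mu|=1-2|\mu|.$$
Since $\omega_\ell$ vanishes in $E$, equation (4) gives
$$d\xi_\rho=\sum_{\mu,\nu\ne\emptyset}c^\rho_{\mu\nu}\,\xi_\mu\xi_\nu .$$

The second tensor factor is thus the cobar construction on the coalgebra $H_*(\mathrm{Gr}(m,2m+\ell);O)$. The Grassmannian is simply connected, and it is rationally formal because it is compact Kähler [DGMS]. By Adams' theorem [Ad], this cobar construction is quasi-isomorphic to the dga of chains on its based loop space. ∎

*Proof of Theorem B.* Put $H=H_\kappa\otimes O$ and $\tilde\delta=\delta_{\omega_0}$. The ring $O$ is flat over $\Lambda$. By (K1) and (K3),
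$$CW_\kappa(S^2)\otimes O\simeq(H,\hbar\tilde\delta).$$
Over $K$, rescaling $x$ identifies $\hbar\tilde\delta$ with $\tilde\delta$. So part 1 follows from Theorem 4.1.

Let $Z$ and $B$ be the cycles and boundaries of $\tilde\delta$. Theorem 4.1 gives $Z/B\cong U_\kappa\otimes O$, which is free. Hence $(H,\tilde\delta)$ is a split complex of free modules, and taking cycles or cohomology commutes with reduction modulo $\hbar$. By (1) and (3), the reduction is $(W_\kappa,\delta)$. Thus
$$Z/\hbar Z=Z_\kappa,\qquad H(W_\kappa,\delta)=Z/(\hbar Z+B)\cong U_\kappa.$$

The cohomology of $(H,\hbar\tilde\delta)$ is $Z/\hbar B$. Since $Z/B$ is torsion-free, $\hbar B=\hbar Z\cap B$. Therefore
$$Z/\hbar B=Z/\hbar Z\times_{Z/(\hbar Z+B)}Z/B,$$
which is part 2.

As a module, $Z/\hbar B\cong Z/B\oplus B/\hbar B$. So $p_w$ and $b_w$ are the dimensions of $U_\kappa$ and $\operatorname{im}\delta$ in weight $w$. The weight $w$ part of $W_\kappa$ has dimension $p_w+b_w+b_{w-1}$, and the Hilbert series of $W_\kappa$ is $\kappa!(1-t)^{-\kappa}$. This gives the formula for the $b_w$.

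Finally, $H^*(\mathrm{Gr}(m,2m);\mathbb Q)$ is a complete intersection. Its generators have degrees $2i$ and its relations have degrees $2m+2i$, for $1\le i\le m$. The minimal Sullivan model therefore has generators of degrees $2i$ and $2m+2i-1$. By the Milnor–Moore theorem [FHT], the loop space homology is the enveloping algebra of a graded Lie algebra with a basis in degrees
$$2i-1\quad\text{and}\quad2m+2i-2\qquad(1\le i\le m).\tag{5}$$
The Poincaré–Birkhoff–Witt theorem gives the formula for $p(t)$. ∎

## 5. Factorization homology

We work in the $\infty$-category of small dg categories over $\Lambda$, up to quasi-equivalence. Its derived tensor product preserves colimits in each variable [To]. All colimits and tensor products in this section are derived.

Reduction modulo $\hbar$ is symmetric monoidal, preserves colimits, and is computed on morphism complexes. Call a map an *$\hbar$-equivalence* if its reduction is an equivalence. An $\hbar$-equivalence of dgas is a quasi-isomorphism modulo every $\hbar^r$. It therefore induces a quasi-isomorphism of the derived completions $\operatorname{holim}_r(-\otimes\Lambda/\hbar^r)$.

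For an oriented surface $X$, let $\mathrm{Sk}(X)$ be the following $\Lambda$-linear category. Its objects are the finite subsets of $X$. Its morphisms are linear combinations of braids, modulo $\sigma-\sigma^{-1}=\hbar$ for positive half twists $\sigma$. For a disc this is the Hecke category, whose endomorphism algebras are the $F_k$. Define
$$\mathcal D(X)=\operatorname*{colim}_{V\subset X}\ \mathrm{Sk}(V),$$
where $V$ runs over the open subsets that are finite disjoint unions of discs.

This is the factorization homology of the Hecke category. It satisfies excision [AF, §§2–3]: if $X=X_1\cup_{C\times\mathbb R}X_2$ is a collar gluing, then
$$\mathcal D(X)\simeq\mathcal D(X_1)\otimes_{\mathcal D(C\times\mathbb R)}\mathcal D(X_2).$$

**Lemma 5.1.** *The morphism complexes of $\mathcal D(X)$ have cohomology in degrees $\le0$, and $H^0\mathcal D(X)=\mathrm{Sk}(X)$. If $X$ is aspherical, then $\mathcal D(X)\to\mathrm{Sk}(X)$ is an $\hbar$-equivalence.*

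*Proof.* We use the Seifert–van Kampen theorem in the form [Lu, Theorem A.3.1]. It says that a space is the homotopy colimit of a diagram of open subsets if, for each point, the indices whose subsets contain that point form a weakly contractible category. The sets $V$ containing a given finite subset of $X$ form a cofiltered poset. Hence
$$\operatorname{hocolim}_V\mathrm{UConf}_k(V)\simeq\mathrm{UConf}_k(X),\qquad\operatorname{hocolim}_VV^k\simeq X^k.\tag{6}$$

Dg categories with cohomology in degrees $\le0$ are closed under colimits. On them, $H^0$ is left adjoint to the inclusion of ordinary linear categories. So a linear functor out of $H^0\mathcal D(X)$ is a compatible family of functors out of the braid groupoids of the $V$, each satisfying the skein relation. By (6), this is a functor out of the braid groupoid of $X$ satisfying the skein relation. Here we use that each instance of the relation is supported in some $V$. Thus $H^0\mathcal D(X)=\mathrm{Sk}(X)$.

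The reduction $\mathrm{Sk}(V)/\hbar$ is, naturally in $V$, the $\mathbb Z$-linearization of the homotopy 1-type $\coprod_k(V^k)_{hS_k}$. Linearization preserves colimits. By (6), $\mathcal D(X)/\hbar$ is the linearization of $\coprod_k(X^k)_{hS_k}$. Its morphism complexes are chains on path spaces. If $X$ is aspherical, their cohomology is concentrated in degree zero.

For a morphism complex $E$ of $\mathcal D(X)$, we then get an exact sequence
$$0\to H^0E\xrightarrow{\ \hbar\ }H^0E\to H^0(E/\hbar)\to0 .$$
So $E\to H^0E$ is an $\hbar$-equivalence. ∎

**Theorem 5.2.** *There is an equivalence of dgas $\mathrm{DSk}_\kappa(S^2)\simeq H_\kappa$ over $\Lambda$.*

*Proof.* **Step 1: excision.** Cut $S^2$ into two caps and an annulus. Place the points along a meridian. Let $Y_i$ be the braid that moves the $i$-th point around its circle of latitude, in the direction for which $Y_i=T_iY_{i+1}T_i$.

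The usual presentation of the annular braid group identifies the three skein categories as follows. Each has objects $0,1,2,\dots$ and no nonzero morphisms between different objects.

* The annulus gives the monoidal category $\mathcal A$ with $\operatorname{End}(k)=A_k$.
* The first cap gives the right $\mathcal A$-module $\mathcal N$ with $\operatorname{End}(k)=A_k/(Y_1-1)$.
* The second cap gives the left $\mathcal A$-module $\mathcal M$ with $\operatorname{End}(k)=A_k/(Y_k-1)$.

In each case $\operatorname{End}(0)=\Lambda$. The product and the actions are given by juxtaposition.

The categories $\mathcal N$ and $\mathcal M$ are concentrated in degree zero. So the actions of $\mathcal D(S^1\times\mathbb R)$ on them factor through its $H^0$, which is $\mathcal A$. Excision and Lemma 5.1 give an $\hbar$-equivalence
$$\mathcal D(S^2)\to\mathcal N\otimes_{\mathcal A}\mathcal M.\tag{7}$$

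**Step 2: resolving a cap.** Let $\widetilde{\mathcal N}$ be the dg category with $\operatorname{End}(k)=P(A_k)$ and differential $\partial+\delta_{Y_1-1}$. (Resolutions of cyclotomic quotients by odd generators, with different relations, appear in [MV].)

Juxtaposition and $z_j\mapsto z_j$ define dga maps
$$P(A_k)\otimes A_l\to P(A_{k+l}).$$
Indeed, for $j\le k$ the element $z_j$ commutes with the algebra of the last $l$ strands. Moreover, the formula for its differential does not depend on the total number of strands. So $\widetilde{\mathcal N}$ is a strict right $\mathcal A$-module. Killing all the $z_j$ gives a map of modules $\widetilde{\mathcal N}\to\mathcal N$.

We claim that this map is an $\hbar$-equivalence. Put $\Gamma=\mathbb Z[Y^{\pm1}]$ and $G=\Gamma\langle x\rangle$, with $dx=Y-1$. Modulo $\hbar$ the map factors as
$$P(A_k)/\hbar\to G^{\otimes k}\rtimes S_k\to\mathbb Z[S_k].\tag{8}$$
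The first arrow is a quasi-isomorphism by Lemma 3.1 and (W).

For the second arrow, note that multiplication by $Y-1$ identifies $\Gamma$ with its augmentation ideal. So the map
$$a_0xa_1\cdots xa_r\mapsto a_0\,[\,(Y-1)a_1\,|\cdots|\,(Y-1)a_r\,]$$
identifies the complex $G$ with the normalized bar resolution of the $\Gamma$-module $\mathbb Z$. Hence $G\to\mathbb Z$ is a quasi-isomorphism, and the claim follows.

**Step 3: the comparison map.** Let $\mathcal H$ be the dg category with $\operatorname{End}(k)=H_k$, where $H_0=\Lambda$. The composite
$$P(A_k)\otimes A_l\to P(A_{k+l})\to P(F_{k+l})\to H_{k+l}$$
kills $1\otimes(Y_l-1)$. It therefore defines a strictly $\mathcal A$-balanced functor $\widetilde{\mathcal N}\otimes\mathcal M\to\mathcal H$.

All morphism complexes here are bounded above and free over $\Lambda$. So the terms of the two-sided bar construction are ordinary tensor products, and the balanced functor is an augmentation of it. We obtain
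$$\mathcal N\otimes_{\mathcal A}\mathcal M\ \longleftarrow\ \widetilde{\mathcal N}\otimes_{\mathcal A}\mathcal M\ \longrightarrow\ \mathcal H.\tag{9}$$
The left arrow is an $\hbar$-equivalence by Step 2.

**Step 4: the right arrow is an $\hbar$-equivalence.** Let $B$ be a nonpositively graded dga that is free over $\mathbb Z$. Let $\mathrm{Sym}(B)$ be the symmetric monoidal dg category with $\operatorname{End}(k)=B^{\otimes k}\rtimes S_k$.

The homotopy orbits of a strict group action on a one-object dg category are given by the skew group algebra. Thus $\mathrm{Sym}(B)=\coprod_k(B^{\otimes k})_{hS_k}$ is the free commutative algebra on the one-object category $B$. The free functor preserves pushouts, and pushouts of commutative algebras are relative tensor products [Lu, §§3.1–3.2].

By the first arrow of (8), the reduction of the right arrow of (9) is the natural map
$$\mathrm{Sym}(G)\otimes_{\mathrm{Sym}(\Gamma)}\mathrm{Sym}(\mathbb Z)\to\mathrm{Sym}(\mathbb Z\langle x\rangle).$$
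Here $Y\mapsto1$, and $\mathbb Z\langle x\rangle$ has zero differential. It therefore suffices to show that $\mathbb Z\langle x\rangle$ is the homotopy pushout of $G\leftarrow\Gamma\to\mathbb Z$.

The dga $G$ is obtained from $\Gamma$ by freely attaching a generator that kills $Y-1$. The dga $\mathbb Z\langle x\rangle$ is obtained from $\mathbb Z$ by attaching a generator that kills the image of $Y-1$. Such an attachment $B\langle x\rangle$ has a filtration whose quotients are shifts of the $B^{\otimes(r+1)}$. So, for $B$ as above, it is unchanged up to quasi-isomorphism when $B$ is replaced by a cofibrant model. Both attachments are therefore homotopy pushouts, and the pasting law for pushouts gives the assertion.

Together, (7) and (9) connect the endomorphism dga of $\kappa$ points in $\mathcal D(S^2)$ to $H_\kappa$ by $\hbar$-equivalences. By Proposition 3.2, $H_\kappa$ is already complete. ∎

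*Proof of Theorem A(2).* The first equivalence is (K1). In positive genus, the second follows from Lemma 5.1 and (K2). In genus zero, it follows from Theorem 5.2 and (K3). ∎

## 6. Higher dimensions

*Proof of Theorem A(1).* Each of the two complexes has the form $C_0\otimes\mathbb Q[\hbar]$. The degree $r$ part of its completion is
$$\prod_{j\ge0}C_0^{\,r+(n-2)j}\,\hbar^j .$$
On the Morse side, a generator has degree equal to minus its Morse index. On the Floer side, the generators are tuples of chords of $|p|^2/2$ between fibres. These are tuples of geodesics, and their degree is again minus the Morse index [Du, AS].

Thus $C_0$ vanishes in positive degrees. Since $n>2$, the product has only finitely many nonzero factors. Both complexes equal their completions, and (K1) gives the result. ∎

Now let $n\ge4$ be even, and put $C=CM_\kappa(S^n)$. By Theorem A(1), it suffices to prove Theorem C for $C$. We use the following parts of its construction [HKTY, §§2.3–2.4].

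* The complex $C/\hbar$ is the Morse complex of the space of $\kappa$-tuples of paths from the base points to a permutation of the base points. Its product induces the Pontryagin product (see also [AS]).
* The coefficient of $\hbar$ in the differential counts flow lines with one switch. At a switch, two strands satisfy $\gamma_i(\theta)=\gamma_j(\theta)$ and exchange their tails. Signs come from the coorientation of the diagonal.

We have $H_*(\Omega S^n;\mathbb Q)=\mathbb Q\langle x\rangle$, with $x$ of odd degree $n-1$. So the first item gives $H(C/\hbar)=W_\kappa$. The Bockstein spectral sequence of $C$ with respect to $\hbar$ is multiplicative. It has $E_1=W_\kappa$, and its differential $\beta_r$ has degree $1+r(n-2)$.

**Lemma 6.1.** *After possibly replacing $x$ by $-x$, we have $\beta_1=\delta$.*

*Proof.* The derivation $\beta_1$ kills $S_\kappa$ for degree reasons. It remains to compute $\beta_1x_1\in\mathbb Q[S_\kappa]$.

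Represent $x_1$ by a Morse cycle of index $n-1$. A once-switched flow line from this cycle is determined by a point $\boldsymbol\gamma$ of its perturbed unstable manifolds, a pair $\{i,j\}$, and a time $\theta$ with $\gamma_i(\theta)=\gamma_j(\theta)$. For generic data, the switched tuple flows to a local minimum in the component of the transposition $(ij)$. All minima in that component represent the class $(ij)$.

So, up to a universal sign, the coefficient of $(ij)$ in $\beta_1x_1$ is the intersection number of the map
$$(\theta,\boldsymbol\gamma)\mapsto(\gamma_i(\theta),\gamma_j(\theta))$$
with the diagonal of $S^n\times S^n$. At $\theta=0$ and $\theta=1$ this map is constant and misses the diagonal. The intersection number therefore depends only on the homology class $x_1$.

Represent that class by an $S^{n-1}$-family in which the first strand sweeps out $S^n$ with degree one and the other strands are constant. The intersection number is $\pm1$ if $1\in\{i,j\}$, and $0$ otherwise. Hence $\beta_1x_1=\sum_{j\ge2}\pm(1j)$. Since $x_1$ commutes with the stabilizer of $1$ in $S_\kappa$, all the signs agree. ∎

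*Proof of Theorem C.* The cohomology $H(C)$ is bounded above and finite-dimensional in each degree. It is therefore a direct sum of graded cyclic $\mathbb Q[\hbar]$-modules. The summands $\mathbb Q[\hbar]/\hbar^r$ correspond to a basis of $\operatorname{im}\beta_r$, and the free summands correspond to a basis of $E_\infty$. By Lemma 6.1 and Theorem B(2), $E_2\cong U_\kappa$ as an algebra.

**Part 1.** Here $E_2=0$, so $\hbar H(C)=0$. The ring map $H(C)\to H(C/\hbar)$ is therefore injective. Its image is the kernel of the connecting homomorphism. By the injectivity, that kernel equals $\ker\beta_1=Z_\kappa$.

**Part 2.** Every page is concentrated in degrees divisible by $n-1$. Thus $\beta_r=0$ unless $r\equiv1\pmod{n-1}$. For $r\ge n$, the differential $\beta_r$ lowers weight by at least
$$\frac{1+n(n-2)}{n-1}=n-1.$$
By (5), the algebra $U_\kappa$ is generated in weights at most $4m-2$, and $4m-2<n-1$. Since the $\beta_r$ are derivations, they vanish for all $r\ge2$, by induction on $r$. This gives the stated module.

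**Part 3.** Let $P'$ be $(P(F_\kappa)/\hbar)\otimes\mathbb Q[\hbar]$, regraded by $|z_k|=1-nk$ and $|\hbar|=2-n$. Give it the differential $\partial+\hbar\bar\delta$, where $\bar\delta$ is the reduction of $\delta_{\omega_0}$. By Lemma 3.1 and (W), the map $P'\to(W_\kappa[\hbar],\hbar\delta)$ is a quasi-isomorphism. We construct a quasi-isomorphism from $P'$ to a dga model of $C$.

First replace $C$ by an equivalent dga that is free over $\mathbb Q[\hbar]$. For degree reasons, $H^0(C)=H^0(C/\hbar)=\mathbb Q[S_\kappa]$. This is a product of matrix algebras, and idempotents split in the derived category of $C$. So $C\cong\bigoplus_\lambda S^\lambda_{\mathbb Q}\otimes X_\lambda$ in that category, for some semifree modules $X_\lambda$. Replace $C$ by the endomorphism dga of this sum. It has no $\hbar$-torsion, and it receives a dga map from $\mathbb Q[S_\kappa]$ that induces the isomorphism on $H^0$.

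We extend this map to $\phi:P'\to C$ one generator at a time. By Lemma 6.1, a representative of $x_1$ has a lift $y\in C$ with $dy=\hbar y'$, where $y'$ is cohomologous to $\sum_{j\ge2}(1j)$. Changing $y$ by a multiple of $\hbar$, we arrange that $y'$ equals this sum. Average $y$ under conjugation by $S_1\times S_{\kappa-1}$, and let $\phi(z_1)$ be the result.

Suppose $\phi(z_1),\dots,\phi(z_{k-1})$ have been chosen, with $2\le k\le\kappa$. Then $\phi(\partial z_k)$ is a cycle of degree $2-nk$ that commutes with $S_k\times S_{\kappa-k}$. We claim that it is exact.

The quotient $\hbar^jH(C)/\hbar^{j+1}H(C)$ is a subquotient of $\hbar^jW_\kappa$. It can be nonzero in degree $2-nk$ only if
$$nk-2=(n-1)w+(n-2)j$$
for some $w\ge0$. Put $t=w+j-k$. The equation becomes $nt=w+2j-2$, so $t\ge0$. Since $w+2j\le2(k+t)$, we get
$$(n-2)t\le2k-2<n-2.$$
Hence $t=0$ and $w+2j=2$. As $k\ge2$, this forces $k=2$, $w=2$ and $j=0$.

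So for $k\ge3$ the relevant cohomology group is zero. For $k=2$ the class is determined by its reduction modulo $\hbar$, which is $x_1x_2+x_2x_1=0$. This proves the claim. Choose a primitive, average it over $S_k\times S_{\kappa-k}$, and call the result $\phi(z_k)$.

Modulo $\hbar$, the map $\phi$ induces the identity of $W_\kappa$, since it does so on generators. Hence $\hbar$ acts bijectively on the cohomology of the cone of $\phi$. That cohomology is bounded above and $|\hbar|<0$, so it vanishes. ∎

**Remark.** For odd $n$ the classes $x_i$ commute. The rule $x_i\mapsto\sum_{j\ne i}(ij)$ is then not a derivation over $\mathbb Q$, because it sends $x_1x_2-x_2x_1$ to $2(x_1-x_2)(12)$. So the sign conventions of [HKTY] need separate examination in odd dimensions, which I have not carried out. The equality of each complex with its completion, proved above, does not depend on signs.
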